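\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathbb A}
\newcommand{\F}{\mathbb F}
\renewcommand{\P}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\cK}{\mathcal K}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\Qs}{Q_{\mathrm{St}}}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Kl}{Kl}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}
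\title{An amplified fourth moment of $L$-functions near the Weyl exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the $L$-function of a $\PGL_2/\Q$ newform of level $Q$ on the critical line. For square-full $Q$ the estimate exceeds the Weyl bound $Q^{1/6+\eps}$ by at most $p^{1/24}$ at each prime $p\mid Q$, and the losses at primes of exponent $1$ and $2$ modulo $3$ cancel each other. We obtain the bound $Q^{1/6+\eps}p^{1/24}$ at every level $Q=p^\alpha$ with $\alpha\ge 2$, uniformly in $p$ and $\alpha$, and the Weyl bound at levels such as $p^7q^5$ with $p\asymp q$. In combination with the cubic moment of Hu, Petrow and Young, this gives $L(1/2,f)\ll Q^{2/11+\eps}$, which is beyond the Burgess exponent, for every odd square-full level. The proof amplifies a fourth moment over a family of size close to $Q^{2/3}$.
\end{abstract}
\maketitle

\section{Introduction}
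\subsection{Statement of results}
Let $f$ be a holomorphic or Maass cuspidal newform with trivial central character and level $Q=\prod_p p^{\alpha_p}$. The size of $L(s,f)$ on the critical line is measured against three exponents of $Q$: the convexity exponent $1/4$, the Burgess exponent $3/16$, and the Weyl exponent $1/6$.

A sharp bound for the $k$-th moment over a family of size $F$ containing $f$ bounds $L(s,f)$ by $F^{1/k+\eps}$. So the Weyl exponent calls for a cubic moment with $F\approx Q^{1/2}$, or a fourth moment with $F\approx Q^{2/3}$. Families defined by conditions on the local components of $f$ have size comparable to a divisor of $Q$, and there may be no divisor of the right size. This is the source of the rounding in the theorem of Hu, Petrow and Young \cite[Cor.\ 1.2]{HPY}, which for odd square-full $Q$ gives
\begin{equation}\label{eq:HPY}
L(1/2,f)\ll Q^\eps\prod_p p^{\frac13\lceil \alpha_p/2\rceil}=Q^{1/6+\eps}\prod_{\alpha_p\text{ odd}}p^{1/6}.
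\end{equation}

In this paper we reduce the cost of rounding from $p^{1/6}$ to $p^{1/24}$. Set
\[
P_1=\prod_{\alpha_p\equiv1\ (3)}p,\qquad P_2=\prod_{\alpha_p\equiv2\ (3)}p,\qquad \Qs=\prod_{\alpha_p=1}p,
\]
and let $\theta=7/64$ be the Kim--Sarnak exponent. Implied constants throughout may depend on $\eps$, and on upper bounds for $|t|$ and for the weight or spectral parameter of $f$.

\begin{theorem}\label{thm:main}
Suppose that $Q$ is not square-free. Then for $t\in\R$ we have
\[
L(1/2+it,f)\ll Q^{1/6+\eps}\Big(\big(P_1/P_2\big)^{1/24}\Qs^{\theta/12}+\big(P_2/P_1\big)^{1/24}\Qs^{\theta/4}\Big).
\]
\end{theorem}

There is no condition on the local components of $f$, even at $p=2$. Since $\Qs\mid P_1$, the right side is $\ll Q^{1/6+\eps}(P_1P_2)^{1/24}\Qs^{\theta/12}$, which is subconvex at each prime separately, including those with $\alpha_p=1$. The latter bound is already known for square-free $Q$; see Section \ref{sec:related}. For square-full $Q$ the exponent $\theta$ disappears.

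\begin{cor}\label{cor:1}
If $Q=p^\alpha$ with $\alpha\ge2$, then $L(1/2+it,f)\ll Q^{1/6+\eps}p^{1/24}$, uniformly in $p$ and $\alpha$. If $Q$ is square-full and $P_1\asymp P_2$, then the Weyl bound $L(1/2+it,f)\ll Q^{1/6+\eps}$ holds.
\end{cor}

For $Q=p^\alpha$, the exponent of $p$ in the bound for $L(1/2,f)$ compares as follows.
\[
\begin{array}{c|cccc}
\alpha&5&7&11&13\\\hline
\text{Bound \eqref{eq:HPY}}&1&4/3&2&7/3\\
\text{Corollary \ref{cor:1}}&7/8&29/24&15/8&53/24\\
\text{Weyl bound}&5/6&7/6&11/6&13/6
\end{array}
\]

Theorem \ref{thm:main} is weakest among square-full levels when $\alpha_p=2$, where \eqref{eq:HPY} loses nothing. Together they pass the Burgess exponent for all odd square-full levels, whereas \eqref{eq:HPY} alone gives the uniform exponent $2/9$.

\begin{cor}\label{cor:2}
If $Q$ is odd and square-full, then $L(1/2,f)\ll Q^{2/11+\eps}$.
\end{cor}
\begin{proof}
Take the geometric mean of \eqref{eq:HPY} and $Q^{1/6+\eps}(P_1P_2)^{1/24}$ with weights $3/11$ and $8/11$. The exponent of $p$ then exceeds $\alpha_p/6$ by $\frac1{22}1_{2\nmid\alpha_p}+\frac1{33}1_{3\nmid\alpha_p}$. This is at most $\alpha_p/66$ for every $\alpha_p\ge2$, and $\frac16+\frac1{66}=\frac2{11}$.
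\end{proof}

These results fall short of the natural goal, which is the Weyl bound for all square-full levels. It is not reached here at level $p^5$ or $p^7$, for example, and none of our estimates goes below the exponent $1/6$.

\subsection{Related works}\label{sec:related}
The cubic moment behind \eqref{eq:HPY} goes back to Conrey and Iwaniec \cite{CI} and to Petrow and Young \cite{PY}. Jutila \cite{Ju} obtained the Weyl bound in the spectral aspect from a short fourth moment. Yang \cite{Ya1} proved its analogue at level $p^3$, over number fields and with central character, and Miao and Zhang \cite{MZ} treated triple products at that level. For general $Q$, amplification of the fourth moment over all forms of level $Q$ gives the exponent $5/24+\theta/12$. This is due to Blomer and Khan \cite{BK} for square-free $Q$ coprime to $6$ and $t=0$, and to Yang \cite{Ya2} in general.

We bound a triple product by regrouping the four factors in the square of an $L^2$-norm. This idea is taken from Bernstein and Reznikov \cite{BR} and from Michel and Venkatesh \cite{MV}. Blomer, Jana and Nelson \cite{BJN} brought it to Weyl strength in the spectral aspect. The amplifier is that of Duke, Friedlander and Iwaniec \cite{DFI}.

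\subsection{Overview of the proof}
We factor $Q=K^2R$ with $K$ and $R$ nearly equal at each prime, so that $R/K\asymp P_1/P_2$. The translates $f(z+a/K)$ form a vector-valued modular form of dimension about $K$ for a conjugate of $\Gamma_0(R)$. Forms of this type make up a family of size $F=KR$, and in effect we prove for square-full $Q$ that
\begin{equation}\label{eq:sketch}
\sum_{g}|L(1/2+it,g)|^4\lambda_g(\ell)\ll FQ^\eps\big(\ell^{-1/2}+\ell^{1/2}(K/R)^{1/2}\big).
\end{equation}
If $R\le K$ we take $\ell=1$. If $R>K$ the family is too large, but the second term leaves room to amplify.

We do not use a trace formula. The left side of \eqref{eq:sketch} is replaced by $\langle\psi,T_\ell\psi\rangle$, where $\psi$ is a bilinear combination of two incomplete Eisenstein series. Opening the square gives a sum over four rational points $x,y,x',y'$, weighted by a matrix coefficient of the newvector. We apply Cauchy's inequality with $(x,x')$ on one side and $(y,y')$ on the other. This leaves a lattice point count and an operator norm, and the operator norm factors over the primes dividing $Q$.

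For $p^2\mid Q$ the local norm is $\ll 1$, $p^{-1/2}$ or $p^{1/2}$ according as $\alpha_p\equiv0$, $1$ or $2$ modulo $3$. These bounds, proved in Section \ref{sec:local}, are the main work. They rest on orthogonality of characters, except that $\alpha_p=2$ needs Deligne's theorem and some degenerate terms need the spectral gap.

\section{Background tools}
\subsection{Notation}
Let $G=\PGL_2$, give $[G]=G(\Q)\backslash G(\A)$ its probability measure, and write $\varrho$ for right translation. Put $n(t)=\sm1t01$ and $\bar n(t)=\sm10t1$. Let $U_p=G(\Z_p)$, and let $U_0(p^\alpha)$ be the subgroup in which $p^\alpha$ divides the lower left entry. For $D\ge1$ let $a_D\in G(\A)$ have component $\diag(p^{-v_p(D)},1)$ at each prime $p$, and be trivial at infinity.

Points of $\P^1$ are rows $(c:d)$, and $G$ acts on the right. For $x\in\P^1(\Q)$ and $g\in G(\A)$ define the height
\[
H(x,g)=\prod_v|\det g_v|_v\,\|xg_v\|_v^{-2},
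\]
with the Euclidean norm at infinity and the maximum norm elsewhere. Reducing the points $xg_p\in\P^1(\Z_p)$ gives a point $xg$ of $\P^1(\Z/K)$ for any $K$. The Hecke operator is $T_\ell=\ell^{-1/2}\sum_M\varrho(M)$, where $M$ runs over the usual coset representatives at the primes dividing $\ell$.

\subsection{Newvectors}\label{sec:new}
Let $\pi$ be the representation generated by $f$, and let $\alpha=\alpha_p$. We use the following facts from \cite{Ca} and \cite[\S3]{Tu}. The unit newvector $v_0\in\pi_p$ is fixed by $U_0(p^\alpha)$, and is fixed up to sign by $W=\sm01{p^\alpha}0$. If $\alpha\ge2$, then in the Kirillov model $v_0$ is the indicator function of $\Z_p^\times$. If a character $\mu$ has conductor exponent less than $\alpha/2$, then $\pi_p\otimes\mu^{-1}$ also has conductor exponent $\alpha$. Hence the vectors on which $\sm abcd\in U_0(p^\alpha)$ acts by $\mu(a/d)$ form a line.

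\subsection{Eisenstein series}
Fix an even integer $\kappa$ and put $u(c:d)=\big((d+ic)/|d+ic|\big)^\kappa$ on $\P^1(\R)$. For a function $h$ on $\R_{>0}$ and $\omega\in\P^1(\Z/K)$ define
\[
E_h(\omega;g)=\sum_{\substack{x\in\P^1(\Q)\\ xg\equiv\omega\ (K)}}h(H(x,g))\,u(xg_\infty),\qquad E_h(v)=\sum_\omega v(\omega)E_h(\omega).
\]
Let $V_K$ be the space of functions $v$ on $\P^1(\Z/K)$ that, for each $p\mid K$, sum to zero on every fiber of reduction modulo $K/p$. Then $\dim V_K\asymp K$. Put $h_s(H)=H^{1/2+s}$ and
\[
\Lambda(s)=K^s\pi^{-s}\,\Gamma\big(s+\tfrac{1+|\kappa|}2\big)\,\zeta^{(K)}(1+2s),
\]
where the superscript removes the Euler factors at $p\mid K$.

\begin{lemma}[Approximate functional equation]\label{lem:afe}
Let $K>1$ and $v\in V_K$. Then $E^*(s,v)=\Lambda(s)E_{h_s}(v)$ is entire. For $t\in\R$ we have $E^*(it,v)=E_h(v)$, where $h$ is independent of $v$ and satisfies $H^jh^{(j)}(H)\ll_{j,A}H^{1/2}(KH)^A$ for all $j\ge0$ and $A>0$.
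\end{lemma}
\begin{proof}
View $v$ as a function on $(\Z/K)^2$ that vanishes on imprimitive vectors. Summing first over scalar multiples produces a Ramanujan sum, and gives
\[
K^{-1}\sum_{x\in(\Z/K)^2}v(x)e(\det(x,y)/K)=v(y).
\]
The function $|x|^{|\kappa|}u(x)e^{-\pi|x|^2}$ on $\R^2$ is also fixed, up to sign, by the symplectic Fourier transform. Poisson summation therefore shows that $E^*(s,v)$ is entire, bounded in vertical strips, and equal to $\pm E^*(-s,v)$. By Cauchy's theorem we may take
\[
h(H)=\frac1{2\pi i}\int_{(1)}\Lambda(s)H^{1/2+s}e^{s^2+t^2}\Big(\frac1{s-it}\pm\frac1{s+it}\Big)ds,
\]
and the bounds follow on moving the contour to $\mathrm{Re}(s)=A$.
\end{proof}

By a \emph{bump at scale $Y$} we mean a function $h(H)=Y^{-1/2}w(YH)$, with $w$ supported in $[1/2,2]$ and $w^{(j)}\ll_j1$.

\subsection{Decay of matrix coefficients}
Let $L^2_0$ be the orthogonal complement in $L^2([G])$ of the one-dimensional representations. By \cite{KS} and \cite[Lem.\ 9.1]{Ve}, every local component $\sigma$ at $p$ in the spectral decomposition of $L_0^2$ satisfies
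\begin{equation}\label{eq:decay}
|\langle\sigma(a_{p^j})w,w'\rangle|\ll p^{-j(1/2-\theta-\eps)}\big(d(w)d(w')\big)^{1/2}\|w\|\|w'\|,
\end{equation}
where $d(w)$ is the dimension of the span of $\sigma(U_p)w$. On the continuous spectrum $\theta$ may be replaced by $0$.

\subsection{Kloosterman sums}
For an \'etale $\F_p$-algebra $E$ and a character $\vartheta$ of $E^\times$, put
\[
\Kl_{E,\vartheta}(a)=\sum_{t\in E,\ \Nm t=a}\vartheta(t)e(\Tr t/p),\qquad a\in\F_p^\times.
\]
Write $\Kl_4$ for the case $E=\F_p^4$, $\vartheta=1$.

\begin{lemma}[Deligne, Katz]\label{lem:katz}
If $E$ has degree $4$ and $\vartheta\ne1$, then $\sum_a\Kl_4(a)\Kl_{E,\vartheta}(a)\ll p^{7/2}$.
\end{lemma}
\begin{proof}
Up to sign, both factors are trace functions of geometrically irreducible lisse sheaves on $\mathbb G_m$ of rank $4$, weight $3$ and bounded conductor \cite[4.1.1, 8.8.5--8.8.7]{Ka}. The local monodromy at $0$ is unipotent for the first sheaf and not for the second \cite[7.4.1]{Ka}, so they are not geometrically dual. The bound follows from Deligne's theorem in the form \cite[Thm.\ 5.2]{FKMS}.
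\end{proof}

\section{Broad overview}
In this section we reduce Theorem \ref{thm:main} to Proposition \ref{prop:key} below.

\subsection{The test function}
For $p\mid Q$ and $\alpha=\alpha_p$ let $k=\lfloor(\alpha+1)/3\rfloor$, except that we take $k=\lfloor\alpha/3\rfloor$ if $p=2$ and $\alpha\ge3$. Put $r=\alpha-2k$. Thus $k=0$ only for $\alpha=1$, and $r=0$ only for $\alpha=2$. With $K=\prod p^k$, $R=\prod p^r$ and $F=KR$, we have $K>1$ and
\begin{equation}\label{eq:sizes}
Q=K^2R,\qquad R/K\asymp P_1/P_2,\qquad F=Q^{2/3}(R/K)^{1/3}.
\end{equation}

Let $J_p=a_FU_pa_F^{-1}\cap a_KU_pa_K^{-1}$ and $J=\prod_{p\mid Q}J_p$. The group $J$ acts on $\P^1(\Z/K)^2$ by
\[
(\xi,\eta)\gamma=(\xi\,a_F^{-1}\gamma a_F,\ \eta\,a_K^{-1}\gamma a_K).
\]
Let $\Omega=\prod\Omega_p$ be the orbit of $o=((0:1),(1:0))$. The stabilizer of $o$ in $J_p$ is $U_0(p^\alpha)$. If $\alpha=2$, then $\Omega_p$ is the set of pairs of distinct points of $\P^1(\F_p)$. Otherwise it consists of the points
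\begin{equation}\label{eq:gamma}
((\xi:1),(1:\eta))=o\gamma_{\xi,\eta},\qquad \gamma_{\xi,\eta}=\begin{pmatrix}1&p^{-k}\eta\\p^{\alpha-k}\xi&1\end{pmatrix},\qquad \xi,\eta\in\Z/p^k.
\end{equation}
We use the same letters for points and for these affine coordinates. If $r\ge k$, then $J_p$ acts through the group of all maps $(\xi,\eta)\mapsto(t\xi+s,\,t^{-1}\eta+s')$.

Let $v_0\in\pi_Q=\bigotimes_{p\mid Q}\pi_p$ be the unit newvector. Define
\[
B(o\gamma)=\pi_Q(\gamma^{-1})v_0\qquad(\gamma\in J),
\]
and put $B=0$ outside $\Omega$. Let $\tau=\bigotimes\tau_p$ be the span of the values of $B$. Since $a_K^{-1}Wa_F=\sm0110$ in $G(\Q_p)$, the element $W$ normalizes $J_p$ and exchanges the roles of $\xi$ and $\eta$. We call this the \emph{Atkin--Lehner symmetry}.

\begin{lemma}\label{lem:tau}
We have $B\in V_K\otimes V_K\otimes\tau$ and $\dim\tau\ll KQ^\eps$. If $\alpha\ge3$, then $\tau_p$ has an orthonormal basis $e_a$, $a\in(\Z/p^k)^\times$, where $e_a$ is a multiple of the Kirillov function $1_{a+p^k\Z_p}$.
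\end{lemma}
\begin{proof}
For $\alpha\ge2$ we have $\sum_{s\bmod p}\pi_p(n(s/p))v_0=0$. So $B(0,\eta)$ sums to zero on the fibers in $\eta$. The first claim follows by equivariance and Atkin--Lehner symmetry.

Let $\alpha\ge3$. The kernel of the action of $J_p$ on $\Omega_p$ is the subgroup of $U_0(p^\alpha)$ with $a\equiv d\pmod{p^k}$, and it fixes $\tau_p$. As $k<\alpha/2$, Section \ref{sec:new} shows that its fixed space has dimension $\varphi(p^k)$. The vectors $\pi_p(n(p^{-k}\eta))v_0$ span the $e_a$, so these form a basis. If $\alpha=2$, then $\tau_p$ is fixed by a conjugate of the principal congruence subgroup of level $p$, whence $\dim\tau_p\le p+1$. If $\alpha=1$, then $\dim\tau_p=1$.
\end{proof}

Given $h_1,h_2$ and weights $\kappa_1,\kappa_2$, define a $\tau$-valued function on $[G]$ by
\begin{equation}\label{eq:psi}
\psi(g)=\sum_{(\xi,\eta)\in\Omega}E_{h_1}(\xi;ga_F)\,E_{h_2}(\eta;ga_K)\,B(\xi,\eta).
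\end{equation}
Fix an $\mathrm{SO}(2)$-eigenvector in $\pi_\infty$. For $w\in\pi_Q$ let $\phi_w\in\pi$ have that component at infinity, have component $w$ at $Q$, and be spherical elsewhere. We normalize so that $\phi_{v_0}$ has Fourier coefficients $\lambda_f(n)$. Then $\|\phi_w\|\ll Q^\eps\|w\|$ by \cite{Iw}. Put
\[
\cP(h_1,h_2)=\int_{[G]}\phi_{\psi(g)}(g)\,dg.
\]

\begin{lemma}\label{lem:period}
There are choices of $\kappa_1,\kappa_2$ and of the vector in $\pi_\infty$, independent of $Q$, and a constant $C$, such that
\[
|L(1/2+it,f)|^2\ll Q^\eps\big(1+R^{1/2}\sup|\cP(h_1,h_2)|\big),
\]
where $h_i$ runs over bumps at scales $Y_i$ with $Q^{-C}\le Y_i\le KQ^\eps$.
\end{lemma}
\begin{proof}
Substituting $g\mapsto g\gamma$ with $\gamma\in J$ shows that all terms of \eqref{eq:psi} contribute equally. So
\[
\cP(h_{s_1},h_{s_2})=|\Omega|\int_{[G]}E_{h_{s_1}}((0:1);ga_F)\,E_{h_{s_2}}((1:0);ga_K)\,\phi_{v_0}(g)\,dg.
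\]
We restrict the sections defining the two Eisenstein series to $U_p$. For $p\mid K$, the first is $p^{(\alpha-k)(1/2+s_1)}1_{U_0(p^\alpha)}$ and the second is $p^{-k(1/2+s_2)}1_{p\nmid c}$. For $p\mid\Qs$ the second is constant, and the first is $p^{1/2+s_1}(1-p^{-1-2s_1})1_{U_0(p)}$ plus a constant. That constant contributes nothing, since $\pi_p$ has no $U_p$-fixed vector.

For $(n,K)=1$, the arithmetic part of the $n$-th Fourier coefficient of the second series is $\sum_{ab=n}(a/b)^{s_2}/\zeta^{(K)}(1+2s_2)$, and for other $n$ we have $\lambda_f(n)=0$. Unfolding the first series gives
\[
\Lambda_1(s_1)\Lambda_2(s_2)\cP(h_{s_1},h_{s_2})=\frac{|\Omega|R^{1/2}Q^{s_1}}{[\Gamma_0(1):\Gamma_0(Q)]}\,Z_\infty(s_1,s_2)\prod_\pm L(\tfrac12+s_1\pm s_2,f),
\]
where $Z_\infty$ is the archimedean Rankin--Selberg integral. At $(s_1,s_2)=(it,0)$ it converges absolutely and is a nonzero trilinear functional, so it is nonzero on some triple of $\mathrm{SO}(2)$-eigenvectors. By continuity, finitely many choices of weights give $Z_\infty(it,0)\gg1$ for all bounded $t$ and $\pi_\infty$. As $|\Omega|\ge K^2$, the right side is then $\gg Q^{-\eps}R^{-1/2}|L(1/2+it,f)|^2$ in absolute value.

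By Lemma \ref{lem:tau} we may apply Lemma \ref{lem:afe} to both series on the left. A dyadic partition of unity writes each resulting $h$ as a sum of bumps at scales $Y$, with coefficients $\ll_A(K/Y)^A$ for every $A>0$. Scales $Y>KQ^\eps$ are negligible by trivial bounds. Scales $Y<Q^{-C}$ are negligible by the standard decay $\phi_{v_0}(g)\ll Q^{O(1)}(\max_xH(x,g))^{-10}$ of a cusp form of level $Q$.
\end{proof}

\subsection{Amplification}
Put $\cD=(K/R)^{1/2}\Qs^\theta$. For $1\le X\le Q$ let $A=\sum_\ell x_\ell T_\ell$, where $|x_\ell|\le1$ and $\ell$ runs over $q$ and $q^2$ for the primes $q\in[X,2X]$ not dividing $Q$.

\begin{prop}\label{prop:key}
For bumps $h_1,h_2$ as in Lemma \ref{lem:period} we have $\|A\psi\|^2\ll Q^\eps(X+X^4\cD)$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $X=Q^\eps\max(1,\cD^{-1/3})$ and $x_\ell=\operatorname{sgn}\lambda_f(\ell)$. Since $\lambda_f(q)^2-\lambda_f(q^2)=1$, the eigenvalue $\lambda_A$ of $A$ on $\pi$ is $\gg X/\log X$. Expanding $\psi$ in an orthonormal basis of $\tau$ and moving $A$ across the integral, we get
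\[
|\lambda_A\cP(h_1,h_2)|^2\ll Q^\eps\dim\tau\cdot\|A\psi\|^2.
\]
Lemmas \ref{lem:tau} and \ref{lem:period} and Proposition \ref{prop:key} now give
\[
|L(1/2+it,f)|^4\ll Q^\eps F(X^{-1}+X^2\cD)\ll Q^\eps F(\cD^{1/3}+\cD).
\]
Inserting \eqref{eq:sizes} finishes the proof.
\end{proof}

It remains to prove Proposition \ref{prop:key}.

\section{Simplifying $\|A\psi\|^2$}
\subsection{The kernel}\label{sec:kernel}
We first enlarge $\psi$ slightly. Call $p$ \emph{long} if $p$ is odd and $r=k+1\ge2$. At each long prime choose a quadratic non-residue $\nu$, and replace the local factor $B_p(\xi,\eta)$ by
\[
2^{-1/2}\big(B_p(\xi,\eta),B_p(\nu\xi,\eta)\big)\in\tau_p\oplus\tau_p.
\]
This lowers $\|A\psi\|^2$ by at most a factor of $2$ for each prime, so it suffices to treat the new $\psi$. The purpose is to remove the Legendre symbol from \eqref{eq:mellin} below. Now define
\[
\cK(\xi,\eta;\xi',\eta')=\langle B(\xi,\eta),B(\xi',\eta')\rangle=\prod_{p\mid Q}\cK_p.
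\]
At a long prime $J_p$ acts through the affine maps described after \eqref{eq:gamma}. Hence $\cK$ is still $J$-invariant and Atkin--Lehner symmetric, and it lies in $V_K$ in each variable.

The \emph{level} at $p$ of a pair $(\xi,\xi')$ is the least $m\ge0$ with $\xi\equiv\xi'\pmod{p^{k-m}}$.

\begin{lemma}\label{lem:kernel}
Let $(\xi,\eta),(\xi',\eta')\in\Omega_p$, and let $m_1,m_2$ be the levels of $(\xi,\xi')$ and $(\eta,\eta')$. Then $\cK_p=1$ if $m_1=m_2=0$, and $\cK_p=-1/(p-1)$ if $\{m_1,m_2\}=\{0,1\}$. In all other cases with $m_1\ne m_2$ we have $\cK_p=0$.
\end{lemma}
\begin{proof}
We may assume that $(\xi',\eta')=o$ and $m_1\le m_2$. The first claim is clear, and the second is the value of $\langle\pi_p(n(1/p))v_0,v_0\rangle$. Suppose that $m_2>m_1$ and $m_2\ge2$. The kernel is unchanged by $(\xi,\eta)\mapsto(t\xi,t^{-1}\eta)$. As $t$ runs over $1+p^{m_2-1}\Z_p$, the point $\xi$ is fixed while $\eta$ runs uniformly over its class modulo $p^{k-1}$. The average is zero by Lemma \ref{lem:tau}.
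\end{proof}

\subsection{The diagonal}
Expanding the Eisenstein series gives $\psi=\sum_{x,y\in\P^1(\Q)}\psi_{x,y}$, and so $\langle\psi,T_\ell\psi\rangle$ is the integral of a sum over $x,y,x',y'$. Write
\begin{equation}\label{eq:split}
\langle\psi,T_\ell\psi\rangle=\cS(\ell)+D_1(\ell)+D_2(\ell)-D_{12}(\ell).
\end{equation}
Here $\cS$ consists of the terms with $x\ne x'$ and $y\ne y'$. The sums $D_1$, $D_2$ and $D_{12}$ consist of the terms with $x=x'$, with $y=y'$, and with both, respectively. From now on $(\ell,Q)=1$ and $\ell\le Q^{O(1)}$.

\begin{lemma}\label{lem:diag}
We have $D_1(\ell),D_2(\ell)\ll Q^\eps\ell^{-1/2}$.
\end{lemma}
\begin{proof}
By Atkin--Lehner symmetry it suffices to treat $D_1$. Write $\infty=(0:1)$ and
\[
\sum_y\psi_{\infty,y}(g)=h_1(H(\infty,ga_F))\,u_1(\infty g_\infty)\,\Theta(g).
\]
Unfold the sum over $x=x'$, and integrate first over $N(\Q)\backslash N(\A)$, where $N=\{n(t)\}$. In this inner integral we may translate $g$ on the left by rational diagonal matrices, and on the right by $\mathrm{SO}(2)$, by $J_p$ for $p\mid K$, and by $U_p$ for $p\nmid K$. On the support of $\Theta$ we may therefore assume that $g$ has trivial finite part and corresponds to a point $z$ of the upper half plane. Its imaginary part $v$ lies between $Q^{-O(1)}$ and $Q^{O(1)}$, by the support of $h_1$. Up to an isometry,
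\[
\Theta(z)=\sum_{\substack{c\ge1\\(c,K)=1}}\ \sum_{(d,c)=1}h_2\Big(\frac{Kv}{|Kcz+d|^2}\Big)\Big(\frac{Kcz+d}{|Kcz+d|}\Big)^{\kappa_2}\pi_K\Big(n\Big(\frac{-d}{Kc}\Big)\Big)v_0,
\]
where $\pi_K$ is the action at the primes dividing $K$.

Let $\Theta_n(v)$ be the $n$-th Fourier coefficient of $\Theta$. We compute the sum over $d$ modulo $Kc$ in the Kirillov model. It vanishes unless $(n,K)=1$, so $\Theta_0=0$, and otherwise
\[
\|\Theta_n(v)\|\le\frac{Kv}{\varphi(K)^{1/2}}\sum_c|S(n,0;c)|\,\Big|\int_\R h_2\Big(\frac1{Kc^2v(1+t^2)}\Big)u_2(1:t)e(-nvt)\,dt\Big|.
\]
Put $C_0=(Y_2/(Kv))^{1/2}$. The integral vanishes unless $c\ll C_0$, and integration by parts bounds it by $O(Y_2^{-1/2}(C_0/c)(1+|n|v)^{-2})$. Since $|S(n,0;c)|\le(n,c)$, we obtain
\[
\|\Theta_n(v)\|\ll(Q|n|)^\eps v^{1/2}(1+|n|v)^{-2}.
\]

The Hecke translates of $z$ are $(az+b)/d$ with $ad=\ell$ and $b$ modulo $d$, and the support of $h_1$ forces $a\asymp d$. Summing over $b$, we find that the inner integral is
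\[
\ll\ell^{-1/2}\sum_{\substack{ad=\ell\\a\asymp d}}d\sum_{n\ne0}\|\Theta_{an}(v)\|\,\|\Theta_{dn}(av/d)\|\ll Q^\eps\ell^{-1/2}.
\]
The outer integral contributes $\ll Y_1^{-1}\int_{H\asymp1/Y_1}H^{-2}\,dH\ll1$.
\end{proof}

\subsection{Regrouping}
We have $\cS(\ell)=\ell^{-1/2}\sum_M\cS_M$, where
\begin{equation}\label{eq:regroup}
\cS_M=\sum_{\xi,\xi',\eta,\eta'}\cK(\xi,\eta;\xi',\eta')\int_{[G]}\Psi_{h_1}(\xi,\xi';ga_F)\,\Psi_{h_2}(\eta,\eta';ga_K)\,dg
\end{equation}
and
\[
\Psi_h(\omega,\omega';g)=\sum_{\substack{x\ne x'\\xg\equiv\omega,\ x'g\equiv\omega'}}h(H(x,g))u(xg_\infty)\,\overline{h(H(x',gM))u(x'g_\infty)}.
\]

\begin{lemma}\label{lem:count}
Let $h$ be a bump at any scale $Y$, and form $E_h$ and $\Psi_h$ with respect to any modulus $K'$. Then, uniformly in $M$,
\[
\sum_\omega\|E_h(\omega)\|^2\ll1+Y/K',\qquad\sum_{\omega,\omega'}\|\Psi_h(\omega,\omega')\|^2\ll(1+Y/K')^2.
\]
The same bounds hold with each summand replaced by its absolute value.
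\end{lemma}
\begin{proof}
For fixed $g$, the relevant points $x$ are primitive vectors, up to sign, of length $\asymp Y^{1/2}$ in a plane lattice of covolume $1$. There are $O(1+Y)$ of them. Two are congruent in $\P^1(\Z/K')$ exactly when $K'$ divides their determinant, which is $O(Y)$. One vector and the determinant leave $O(1)$ choices for the other. So for $Y\ge1$ we have $\sum_\omega(\sum_{xg\equiv\omega}|h(H(x,g))|)^2\ll1+Y/K'$ for every $g$, and both bounds follow.

For $Y<1$ there are $O(1)$ relevant points, and the set of $g$ for which one exists has measure $O(Y)$. This gives the first bound. For the second we need the mean number of pairs $x\ne x'$ to be $O(Y^2)$. Unfold $x$ to $\infty$. Along a horocycle at any height $v$, the mean number of $x'\ne\infty$ with height at least $1/(2Y)$ is
\[
\ll\sum_{c\ll(Y/v)^{1/2}}\varphi(c)\frac{(Yv)^{1/2}}c\ll Y,
\]
and the remaining integration contributes $O(Y)$.
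\end{proof}

\subsection{Zero frequency}
Let $\cS_M^0$ be the result of replacing each $\Psi_{h_i}$ in \eqref{eq:regroup} by its mean over $[G]$. Let $\deg M$ be the determinant of a primitive integral matrix in the double coset of $M$.

\begin{lemma}\label{lem:zero}
We have $\cS^0_M\ll Q^\eps(\deg M)^{-1}$.
\end{lemma}
\begin{proof}
Put $m=\deg M$. The matrix $\int\Psi_{h_i}(\omega,\omega')$ is invariant under $G(\Z/K)$. Its entries depend only on the levels of $(\omega,\omega')$, so it acts on $V_K$ by a scalar $\lambda_i$. As $\cK$ lies in $V_K$ in each variable, $\cS_M^0=\lambda_1\lambda_2|\Omega|$. It suffices to show that $\lambda_i\ll Q^\eps m^{-1/2}/K$.

Restoring the terms $x=x'$ turns our matrix into $\langle E_{h_i}(\omega),\varrho(M)E_{h_i}(\omega')\rangle$. For $v\in V_K$, unfolding shows that $E_{h_i}(v)$ is orthogonal to cusp forms and to one-dimensional representations, so it lies in the continuous spectrum. By temperedness and Lemma \ref{lem:count}, the trace of the restored matrix on $V_K$ is $\ll Q^\eps m^{-1/2}$. Dividing by $\dim V_K$ gives the desired size.

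The restored terms form a scalar matrix. By unfolding, its entry is $O(1/K)$ times the proportion of $g\in\prod_{p\mid m}U_p$ with $H(\infty,gM)\asymp1$. Now $H(\infty,gM)=e^2/m$ for some $e\mid m$, and each $e$ occurs with proportion at most $1/e$. So this entry is $\ll m^{-1/2+\eps}/K$ as well.
\end{proof}

\subsection{Rescaling}\label{sec:rescale}
For $K_1,K_2\mid K$, let $\cS_M(K_1,K_2)$ be the part of \eqref{eq:regroup} in which the levels at each $p$ are $m_i=v_p(K_i)$. Sort its terms by the common class of $\xi,\xi'$ modulo $K/K_1$ and the common class of $\eta,\eta'$ modulo $K/K_2$. The group $J$ is transitive on the classes meeting $\Omega$, so they all contribute as much as the class of $o$. Their number is $c_0K^2/(K_1K_2)$, where $1\le c_0\le\prod_{p\mid K}(1+1/p)$.

In the class of $o$ we have $H(x,ga_{Q/K_1})=(K/K_1)H(x,ga_F)$ and $H(y,ga_{K_2})=(K/K_2)H(y,ga_K)$. Moreover
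\[
h_i(H)=(K_i/K)^{1/2}\,h_i^\flat(HK/K_i),
\]
where $h_i^\flat$ is a bump at scale $Y_iK_i/K$. The four factors $(K_i/K)^{1/2}$ cancel the number of classes, apart from $c_0$, and we obtain
\begin{equation}\label{eq:rescaled}
\cS_M(K_1,K_2)=c_0\sum_{\xi,\xi',\eta,\eta'}\cK^\flat(\xi,\eta;\xi',\eta')\int_{[G]}\Psi_1^\flat(\xi,\xi';ga_{Q/K_1})\,\Psi^\flat_2(\eta,\eta';ga_{K_2})\,dg.
\end{equation}
The notation is as follows.
\begin{itemize}
\item The function $\Psi_i^\flat$ is $\Psi_{h_i^\flat}$ formed modulo $K_i$. At primes $p\mid K$ with $p\nmid K_i$, the two rational points are further required to avoid one point modulo $p$, namely $(1:0)$ for $i=1$ and $(0:1)$ for $i=2$.
\item At $p$, the variables $\xi,\xi'$ are affine coordinates modulo $p^{m_1}$ whose difference is a unit, and likewise $\eta,\eta'$ modulo $p^{m_2}$. The kernel $\cK^\flat$ is the product of
\[
\cK_p^\flat(\xi,\eta;\xi',\eta')=\cK_p(p^{k-m_1}\xi,\,p^{k-m_2}\eta;\ p^{k-m_1}\xi',\,p^{k-m_2}\eta').
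\]
\item If $\alpha=2$ and $m_1=m_2=1$, then instead $\cK_p^\flat=\cK_p$, and $\xi\ne\xi'$ and $\eta\ne\eta'$ run over all of $\P^1(\F_p)$.
\end{itemize}

\section{Bounds on the local forms}\label{sec:local}
We fix $p\mid Q$, and a unitary representation $\sigma$ of $G(\Q_p)$ satisfying \eqref{eq:decay}.

For $m\ge1$ let $\Delta_m$ be the set of pairs in $\P^1(\Z/p^m)$ that are distinct modulo $p$. It is a single $U_p$-orbit, of size $\asymp p^{2m}$. A \emph{family of level $m$} is a map $\Psi:\Delta_m\to\sigma$ with $\sigma(g)\Psi(\omega g,\omega'g)=\Psi(\omega,\omega')$ for all $g\in U_p$. We put $\|\Psi\|^2=\sum_{\Delta_m}\|\Psi(\omega,\omega')\|^2$. A family of level $0$ is a single vector fixed by an Iwahori subgroup of $U_p$, and by all of $U_p$ if $\alpha=1$.

For families $\Psi_i$ of levels $m_i\le k$, put $j=\alpha-m_1-m_2$ and
\[
\cB=\sum_{\xi,\xi',\eta,\eta'}\cK_p^\flat(\xi,\eta;\xi',\eta')\,\langle\sigma(a_{p^j})\Psi_1(\xi,\xi'),\Psi_2(\eta,\eta')\rangle,
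\]
with the ranges of Section \ref{sec:rescale}. Let $\cD_p=p^{(k-r)/2}$ for $\alpha\ge2$, and $\cD_p=p^{-1/2+\theta}$ for $\alpha=1$, so that $\cD=\prod\cD_p$.

\begin{prop}\label{prop:local}
We have $\cB\ll p^\eps\,\cD_p\|\Psi_1\|\|\Psi_2\|$.
\end{prop}

We normalize so that $\|\Psi_1\|=\|\Psi_2\|=1$. For $\alpha=1$ the proposition is \eqref{eq:decay}, so let $\alpha\ge2$. We must show that $\cB\ll p^{-1/2}$ if $p$ is long, that $\cB\ll p^{1/2}$ if $r=k-1$, and that $\cB\ll1$ otherwise.

\subsection{Warming up}\label{sec:warm}
For a family of level $1$, let $\Sigma$ be the sum of its values over the pairs in an affine line. Each value has norm at most $1/p$. Hence $\|\Sigma\|\le p$, and $\Sigma$ differs by $O(1)$ from the sum over all of $\Delta_1$, which is $U_p$-fixed.

By Lemma \ref{lem:kernel}, if $m_1=m_2=0$ then $\cB=\langle\sigma(a_{p^\alpha})\Psi_1,\Psi_2\rangle$. If $(m_1,m_2)=(0,1)$ then $\cB=-(p-1)^{-1}\langle\sigma(a_{p^{\alpha-1}})\Psi_1,\Sigma_2\rangle$, and similarly for $(1,0)$. Below we will also meet
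\begin{equation}\label{eq:triv}
(p-1)^{-2}\langle\sigma(a_{p^{\alpha-2}})\Sigma_1,\Sigma_2\rangle.
\end{equation}
All three quantities are $O(1)$. An Iwahori-fixed vector $w$ has $d(w)\le p+1$, so with $\theta'=\theta+\eps$, the estimate \eqref{eq:decay} bounds them respectively by
\[
p^{1-\alpha(1/2-\theta')},\qquad p^{1/2-(\alpha-1)(1/2-\theta')}+p^{-1},\qquad p^{-(\alpha-2)(1/2-\theta')}+p^{-1}.
\]
If $p$ is long then $\alpha\ge4$, and each of these is $\ll p^{-1/2}$ because $\theta<1/8$. In view of Lemma \ref{lem:kernel}, we may assume from now on that $m_1=m_2=m\ge1$.

\subsection{An orthogonality lemma}
Let $\Psi$ be a family of level $m$, and fix an affine coordinate $\xi$ on the complement of a point modulo $p$. Let $s\in\{0,1\}$ with $s<m$, and with $s=0$ if $p=2$. For a Dirichlet character $\mu$ modulo $p^m$ and a class $\xi_0$ modulo $p^s$, put
\[
S(\mu,\xi_0)=\sum_{\substack{\xi,\xi'\bmod p^m\\\xi+\xi'\equiv2\xi_0\ (p^s)}}\mu(\xi'-\xi)\Psi(\xi,\xi').
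\]
For $s=0$ we write $S(\mu)$.

\begin{lemma}\label{lem:frame}
We have $\sum_{\mu\text{ primitive}}\sum_{\xi_0}\|S(\mu,\xi_0)\|^2\ll p^m\|\Psi\|^2$.
\end{lemma}
\begin{proof}
We work in the representation of $G(\Z/p^m)$ spanned by the values of $\Psi$. The stabilizer of $\beta\in\P^1(\Z/p^m)$ is the affine group of the line of points distinct from $\beta$ modulo $p$. Within it let $N_\beta$ be the translations by multiples of $p^s$. Let $N'_\beta$ be the maps $\xi\mapsto t\xi+b$ with $t\equiv1\pmod{p^{m-1}}$ and $p^s\mid b$. Let $\Pi_\beta$ be the projection onto the $N_\beta$-fixed vectors minus the projection onto the $N'_\beta$-fixed vectors. We claim that every value $w=\Psi(\xi,\xi')$ satisfies
\begin{equation}\label{eq:bessel}
\sum_\beta\|\Pi_\beta w\|^2\ll p^s\|w\|^2.
\end{equation}

Grant this for the moment. The stabilizer of $(\xi,\xi')$ fixes $w$, and it permutes transitively the $\varphi(p^m)$ points $\beta$ distinct from $\xi$ and $\xi'$ modulo $p$. Taking for $\beta$ the point at infinity of our coordinate, we get $\|\Pi_\beta w\|^2\ll p^{s-3m}\|\Psi\|^2$. The sum of $\Psi$ over the pairs with given $\xi_0$ and $\xi'-\xi$ is $p^{m-s}$ times the $N_\beta$-average of any one of its terms. Parseval's identity in the variable $\xi'-\xi$ therefore bounds the sum in the lemma by
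\[
p^s\varphi(p^m)^2p^{2(m-s)}\max_w\|\Pi_\beta w\|^2\ll p^m\|\Psi\|^2.
\]

We now prove \eqref{eq:bessel}. Let $m=1$, and assume as we may that $p>3$. The operator $\sum_\beta\Pi_\beta$ is central. An irreducible representation of $\PGL_2(\F_p)$ that is not a character has dimension at least $p-1$, and its $N_\beta$-fixed space has dimension at most $2$. So the operator acts there by $O(1)$. It vanishes on the trivial character. Finally, $w$ has no component in the quadratic character, since it is fixed by a split torus.

Let $m\ge2$ and $p$ odd. Suppose that $\beta'\equiv\beta\pmod p$ but $\beta'\not\equiv\beta\pmod{p^{m-s}}$. Choose coordinates with $\beta=(0:1)$ and $\beta'=(\delta:1)$, and take $t$ with $v_p(t\delta)=m-1$. Then $p^s\mid t$, and
\[
z=\bar n(-\delta)n(t)\bar n(\delta)=\begin{pmatrix}1+t\delta&t\\-t\delta^2&1-t\delta\end{pmatrix}\in N_{\beta'}.
\]
Since $t\delta^2\equiv0\pmod{p^m}$, the element $z$ and the group $N_\beta$ together generate $N'_\beta$. Hence $\Pi_\beta$ kills every $z$-fixed vector, and $\Pi_\beta\Pi_{\beta'}=0$. So the sum of the $\Pi_\beta$ over one class modulo $p$ has norm at most $p^s$.

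To combine the classes, decompose under the kernel of reduction modulo $p^{m-1}$. This group is $\mathfrak{sl}_2(\F_p)$, which we identify with its dual by the trace form. A character occurring in the range of $\Pi_\beta$ is trivial on the nilradical of the Borel subalgebra fixing $\beta$, but not on the whole subalgebra. It is therefore a regular semisimple element of that subalgebra. Such an element fixes only two points of $\P^1(\F_p)$, so $\|\sum_\beta\Pi_\beta\|\le2p^s$.

For $p=2$, the same calculation with $v_2(t\delta)=m-2$ gives $\Pi_\beta\Pi_{\beta'}=0$ whenever $2\le v_2(\delta)\le m-2$. There are only six classes modulo $4$, so \eqref{eq:bessel} holds in this case too.
\end{proof}

\subsection{Mellin expansion}
Let $\alpha\ge3$, so that $j=\alpha-2m\ge1$. Put $\delta_1=\xi'-\xi$ and $\delta_2=\eta'-\eta$. Before the enlargement of Section \ref{sec:kernel}, we have $\cK_p^\flat=\langle\pi_p(\gamma'\gamma^{-1})v_0,v_0\rangle$, where $\gamma,\gamma'$ are given by \eqref{eq:gamma} with $m$ in place of $k$. In $G(\Q_p)$,
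\[
\gamma'\gamma^{-1}=\begin{pmatrix}1-p^j\xi\eta'&p^{-m}\delta_2\\p^{\alpha-m}\delta_1&1-p^j\xi'\eta\end{pmatrix}.
\]
Factor this as $\bar n(*)n(*)$ times a diagonal matrix with unit entries. Such diagonal matrices fix $v_0$, so $\cK_p^\flat=\Phi(\lambda)$, where
\begin{equation}\label{eq:Phi}
\Phi(\lambda)=\langle\pi_p(n(p^{-m}\lambda))v_0,\pi_p(\bar n(-p^{\alpha-m}))v_0\rangle,\qquad\lambda=\frac{\delta_1\delta_2}{(1-p^j\xi\eta)(1-p^j\xi'\eta')}.
\end{equation}

Let $g(\mu)$ be the Gauss sum modulo $p^m$, and decompose both vectors in \eqref{eq:Phi} under $\diag(\Z_p^\times,1)$. In the Kirillov model, the $\mu$-component of the first is $\mu(\lambda)g(\bar\mu)/\varphi(p^m)$ times a fixed unit vector. By Atkin--Lehner symmetry, the $\mu$-component of the second has the same norm. Hence
\begin{equation}\label{eq:mellin}
\cK_p^\flat=\sum_{\mu\bmod p^m}c_\mu\,\mu(\lambda),\qquad|c_\mu|\le\frac{|g(\mu)|^2}{\varphi(p^m)^2}.
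\end{equation}
So $c_\mu\ll p^{-m}$, and only primitive $\mu$ occur, apart from the trivial character when $m=1$. At a long prime the enlargement multiplies $c_\mu$ by $(1+\mu(\nu))/2$, which removes the Legendre symbol.

\subsection{Bounds for $j\ge m$}
This range includes all $m\le k$, except for $m=k$ when $r=k-1$. Here $\lambda\equiv\delta_1\delta_2\pmod{p^m}$. The trivial character contributes at most the size of \eqref{eq:triv}, and the others contribute
\[
\sum_{\mu\text{ primitive}}c_\mu\langle\sigma(a_{p^j})S_1(\mu),S_2(\bar\mu)\rangle.
\]
This is $O(1)$ by Cauchy's inequality and Lemma \ref{lem:frame}.

Suppose that $p$ is long, so that $j>m$, and $\mu^2$ is primitive for each $\mu$ in the sum. The vector $S_1(\mu)$ is fixed by $n(p^m\Z_p)$, so $\sigma(a_{p^j})S_1(\mu)$ is fixed by $n(p^{-1}\Z_p)$. We may therefore replace $S_2(\bar\mu)$ by the average of its translates by $n(b/p)$, with $b$ modulo $p$. If these $p$ translates are orthogonal, we gain the required factor $p^{-1/2}$.

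The group $U_0(p^m)$ acts on $S_2(\bar\mu)$ by the character $\mu(a/d)^{\pm1}$. For $v_p(t)=-1$, it suffices to find $g\in U_0(p^m)$ such that $n(-t)gn(t)$ also lies in $U_0(p^m)$ and has a different eigenvalue. For $m\ge2$ take $g=\bar n(p^m)$, whose conjugate has diagonal entries $1\mp tp^m$. For $m=1$ take $g=\sm a0{(a-1)/t}1$ with $\mu^2(a)\ne1$, whose conjugate is $\sm10{(a-1)/t}a$. This proves Proposition \ref{prop:local} for $j\ge m$.

\subsection{Bounds for $j=m-1\ge1$}
Here $p$ is odd and $m=k$. For primitive $\mu$ define $\ell_\mu\in\F_p^\times$ by $\mu(1+p^{m-1}z)=e(\ell_\mu z/p)$, and put $\Phi_l=\sum_{\ell_\mu=l}c_\mu\mu$.

\begin{lemma}\label{lem:support}
Each $\Phi_l$ is supported on a single residue class modulo $p$.
\end{lemma}
\begin{proof}
Let $Z=\pi_p(n(1/p))$ and $\bar Z=\pi_p(\bar n(p^{\alpha-1}))$. In the basis of Lemma \ref{lem:tau} we have $Ze_a=e(a/p)e_a$. On $\Omega_p$, the element $\bar n(p^{\alpha-1})$ acts by $(\xi,\eta)\mapsto(\xi+p^{k-1},\eta)$, and $n(p^{-k})$ acts by $(\xi,\eta)\mapsto(\xi/(1+p^r\xi),\eta+1)$. These maps commute, so the corresponding operators on $\tau_p$ commute. Since $n(p^{-k})$ has distinct eigenvalues on the $e_a$, the operator $\bar Z$ is diagonal. Conjugating by $\diag(\Z_p^\times,1)$ shows that $\bar Ze_a=e(b\bar a/p)e_a$ for some constant $b$.

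Let $w,w'$ be the two vectors in \eqref{eq:Phi}. Using again that $\diag(\Z_p^\times,1)$ fixes $v_0$, we have for all $z,z'$ that
\[
\sum_l\Phi_l(\lambda)e\Big(\frac{l(z+z')}p\Big)=\Phi\big(\lambda(1+p^{m-1}z)(1+p^{m-1}z')\big)=\langle Z^{\lambda z}w,\bar Z^{-z'}w'\rangle.
\]
The right side is a linear combination of the characters $e((a\lambda z+b\bar az')/p)$. So $\Phi_l(\lambda)\ne0$ implies $a\lambda\equiv l\equiv b\bar a$ for some $a$, and hence $b\lambda\equiv l^2\pmod p$.
\end{proof}

Put $\xi_0=(\xi+\xi')/2$ and $\eta_0=(\eta+\eta')/2$. Then
\[
\lambda\equiv\delta_1\delta_2\big(1+p^{m-1}(2\xi_0\eta_0+\delta_1\delta_2/2)\big)\pmod{p^m}.
\]
By Lemma \ref{lem:support}, the term $\delta_1\delta_2/2$ only multiplies each $\Phi_l$ by a constant phase. So there are $c'_\mu$ with $|c_\mu'|=|c_\mu|$ such that
\[
\cB=\sum_{\mu\text{ primitive}}c'_\mu\sum_{\xi_0,\eta_0\bmod p}e\Big(\frac{2\ell_\mu\xi_0\eta_0}p\Big)\langle\sigma(a_{p^j})S_1(\mu,\xi_0),S_2(\bar\mu,\eta_0)\rangle.
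\]
The inner $p\times p$ matrix has norm $p^{1/2}$. Lemma \ref{lem:frame} with $s=1$ gives $\cB\ll p^{1/2}$.

\subsection{Estimates from algebraic geometry}
The last case is $\alpha=2$, $m=1$, $j=0$. We may assume that $p>3$. It suffices to show that the operator $T$ on $\ell^2(\Delta_1)$, whose entry at $(\xi,\xi'),(\eta,\eta')$ is $\cK_p(\xi,\eta;\xi',\eta')$, has norm $O(p^{1/2})$. This operator commutes with $G(\F_p)$.

Call an irreducible representation $\rho$ of $G(\F_p)$ \emph{ramified} if it is neither a character nor the Steinberg representation. We recall the following from \cite{PS}. Such a $\rho$ is attached to a nontrivial character $\vartheta$ of $E^\times/\F_p^\times$, with $E=\F_p\times\F_p$ or $\F_{p^2}$. It contains unit vectors $e_a$, $a\in\F_p^\times$, permuted by the diagonal torus, with $\rho(n(t))e_a=e(at/p)e_a$ and
\begin{equation}\label{eq:besselfn}
\big\langle\rho\sm01{-1}0e_a,e_b\big\rangle=\pm p^{-1}\Kl_{E,\vartheta}(ab),
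\end{equation}
where the sign depends only on $\rho$. Its torus-fixed vectors are the multiples of $\sum_ae_a$. Since $\pi_p$ has conductor $p^2$, the representation $\tau_p$ of $G(\F_p)$ is ramified.

Define $\cK_\rho$ from the torus-fixed unit vector of $\rho$ in the same way as $\cK_p=\cK_{\tau_p}$. If $\xi,\eta,\xi',\eta'$ are distinct, the calculation leading to \eqref{eq:Phi} gives $\cK_\rho(\xi,\eta;\xi',\eta')=\Phi_\rho(\lambda)$, with
\[
\lambda=-\frac{\det(\xi,\xi')\det(\eta,\eta')}{\det(\xi,\eta)\det(\xi',\eta')}\notin\{0,-1\}.
\]
By \eqref{eq:besselfn} we have $\Phi_\rho=\sum_\mu c_\mu(\rho)\mu$, where
\begin{equation}\label{eq:cmu}
c_\mu(\rho)=\pm\frac{\mu(-1)g(\bar\mu)^2}{p(p-1)^2}\sum_a\mu(a)\Kl_{E,\vartheta}(a).
\end{equation}
If exactly one of $\xi,\eta$ equals one of $\xi',\eta'$, then $|\cK_\rho|=1/(p-1)$, as in Lemma \ref{lem:kernel}. In particular $|\Phi_\rho(-1)|=1/(p-1)$.

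By Frobenius reciprocity, $\ell^2(\Delta_1)$ is the sum of one copy of each ramified $\rho$ and the space of functions $v(\eta)+v'(\eta')$. Since $\cK_p$ sums to zero in $\eta'$, the operator $T$ sends $v(\eta)$ to $-\sum_\eta\cK_p(\xi,\eta;\xi',\eta)v(\eta)$. These entries are $O(1/p)$, and the same applies to $v'$. So $T$ has norm $O(1)$ on the latter space.

On the copy of $\rho$, the operator $T$ is a scalar, which we find by applying it to the spherical function. For any fixed $(\xi,\xi')$ this scalar is
\[
\sum_{\eta\ne\eta'}\cK_p(\xi,\eta;\xi',\eta')\,\cK_\rho(\xi,\xi';\eta,\eta')=(p-1)\sum_{\lambda\in\F_p^\times}\Phi_{\tau_p}(\lambda)\Phi_\rho(\lambda^{-1})+O(1).
\]
Indeed, exchanging $\eta$ and $\xi'$ inverts $\lambda$, each $\lambda\ne0,-1$ occurs $p-1$ times, and the degenerate quadruples contribute $O(1)$. The main term equals $(p-1)^2\sum_\mu c_\mu(\tau_p)c_\mu(\rho)$. If $\tau_p$ is attached to $(E',\vartheta')$, then by \eqref{eq:cmu} and Lemma \ref{lem:katz} this is
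\[
\ll p^{-3}\Big|\sum_a\Kl_4(a)\Kl_{E\times E',\,\vartheta\times\vartheta'}(a)\Big|\ll p^{1/2}.
\]
The proof of Proposition \ref{prop:local} is complete. \qed

\section{Proof of Proposition \ref{prop:key}}
Consider \eqref{eq:rescaled}. At every prime, each function $\Psi_i^\flat(\omega,\omega')$ is right invariant under a conjugate of $\diag(\Z_p^\times,1)$. It is therefore orthogonal to every nontrivial one-dimensional automorphic representation, and after subtracting its mean it lies in $L^2_0$. The means, summed over $K_1$ and $K_2$, contribute exactly $\cS_M^0$.

At each $p\mid Q$, the functions $\Psi_1^\flat$ and $\overline{\Psi_2^\flat}$ are families of levels $v_p(K_1)$ and $v_p(K_2)$. Write $L_0^2$ as a direct integral of representations $\bigotimes_v\sigma_v$. On each of them, the form \eqref{eq:rescaled} is $c_0$ times the tensor product of the local forms $\cB$ at $p\mid Q$ and the inner products at the other places. The norm of a tensor product of operators is the product of their norms. By Lemma \ref{lem:count},
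\[
\sum_{\omega,\omega'}\|\Psi_i^\flat(\omega,\omega')\|^2\ll(1+Y_i/K)^2\ll Q^\eps.
\]
So Proposition \ref{prop:local} shows that $L^2_0$ contributes $O(Q^\eps\cD)$ to $\cS_M(K_1,K_2)$. Summing over $K_1,K_2$ and using Lemma \ref{lem:zero}, we get
\[
\cS_M\ll Q^\eps\big((\deg M)^{-1}+\cD\big).
\]
For each $m\mid\ell$, the operator $T_\ell$ contains $O(m^{1+\eps})$ cosets of degree $m$. Together with Lemma \ref{lem:diag}, this gives
\begin{equation}\label{eq:twisted}
\cS(\ell)+D_1(\ell)+D_2(\ell)\ll Q^\eps(\ell^{-1/2}+\ell^{1/2}\cD).
\end{equation}

Finally, expand $\|A\psi\|^2$ using $T_{\ell_1}T_{\ell_2}=\sum_{d\mid(\ell_1,\ell_2)}T_{\ell_1\ell_2/d^2}$ and \eqref{eq:split}. The terms $D_{12}$ recombine to $-\int_{[G]}\sum_{x,y}\|A\psi_{x,y}(g)\|^2\,dg$, which is non-positive and may be dropped. By \eqref{eq:twisted},
\[
\|A\psi\|^2\ll Q^\eps\sum_{\ell_1,\ell_2}\ \sum_{d\mid(\ell_1,\ell_2)}\Big(\frac d{\sqrt{\ell_1\ell_2}}+\frac{\sqrt{\ell_1\ell_2}}d\,\cD\Big)\ll Q^\eps(X+X^4\cD),
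\]
as required. \qed

\end{document}
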